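\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vo}{\mathcal{V}_0}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sweak}{\mathcal{S}_{weak}}
\newcommand{\Sbv}{\mathcal{S}_{BV,\varepsilon}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of weak-BV stability]{A short proof of weak-BV stability for $2\times2$ conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Krupa and Vasseur proved that small $BV$ solutions of a genuinely nonlinear $2\times2$ system with a convex entropy are unique and stable among bounded entropy solutions with strong traces. We give a short proof of their theorem, with the H\"older rate found later by Chen, Faile and Krupa. The $a$-contraction estimate for small shocks, originally the subject of a separate paper, is obtained by integrating one differential identity along two segments. Front tracking is reduced to three operations on a finite list, with no non-physical fronts. We quote only the classical local theory of the Riemann problem and the existence of the $L^1$ semigroup.
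\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the system of two conservation laws
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad t>0,\ x\in\RR .
\end{equation}
The unknown takes its values in a bounded convex set $\Vo\subset\RR^2$ with interior $\V$, and $f\in C(\Vo)\cap C^4(\V)$. The eigenvalues of $f'$ are $\lambda_1,\lambda_2$, with right eigenvectors $r_1,r_2$. Given an entropy pair $(\eta,q)$, we set, for $v\in\Vo$ and $b\in\V$,
\begin{align*}
\eta(v|b)&=\eta(v)-\eta(b)-\eta'(b)\cdot(v-b),\\
q(v;b)&=q(v)-q(b)-\eta'(b)\cdot(f(v)-f(b)).
\end{align*}
A triple $(v_-,v_+,\sigma)\in\Vo\times\Vo\times\RR$ is \emph{entropic} if
\[
f(v_+)-f(v_-)=\sigma(v_+-v_-),\qquad q(v_+)-q(v_-)\le\sigma(\eta(v_+)-\eta(v_-)).
\]
Our hypotheses are those of \cite{CKV}, with the same labels.

\begin{assumption}\label{assum}
In (g)--(j), $(v_-,v_+,\sigma)$ is any entropic triple with $v_-\ne v_+$, and the state at which an eigenvalue is evaluated lies in $\V$.
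\begin{itemize}
\item[(a)] $\lambda_1<\lambda_2$ on $\V$.
\item[(b)] $\lambda_k'\cdot r_k\neq0$ on $\V$ for $k=1,2$.
\item[(c)] There are $\eta,q\in C(\Vo)\cap C^3(\V)$ with $\eta''>0$ and $q'=\eta'f'$ on $\V$.
\item[(d)] If $\ell$ is a left eigenvector of $f'$ at some point of $\V$, then $\ell\cdot f$ is convex or concave on $\V$.
\item[(e)] The eigenvalues are bounded on $\V$.
\item[(f)] For $v\in\V$, the curve $S^1_v$ of right states of $1$-shocks with left state $v$, and the curve $S^2_v$ of left states of $2$-shocks with right state $v$, are defined globally in $\V$. The corresponding speeds are $\sigma^1_v$ and $\sigma^2_v$.
\item[(g)] $\sigma>\lambda_1(v_+)$.
\item[(h)] If $\sigma\le\lambda_1(v_-)$, then $(v_+,\sigma)$ lies on the curve $(S^1_{v_-},\sigma^1_{v_-})$.
\item[(i)] $\sigma<\lambda_2(v_-)$.
\item[(j)] If $\sigma\ge\lambda_2(v_+)$, then $(v_-,\sigma)$ lies on the curve $(S^2_{v_+},\sigma^2_{v_+})$.
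\item[(k)] As one moves away from $v$ along the $C^1$ curves in (f), $\eta(v|S^k_v)$ increases, $\sigma^1_v$ decreases and $\sigma^2_v$ increases.
\end{itemize}
\end{assumption}

The model case is isentropic gas dynamics, where $\Vo$ may contain the vacuum. We shall not use (e). We use (h) only for $v_-$, and (j) only for $v_+$, near the range of the $BV$ solution.

By a \emph{solution} with initial value $u(0)$ we mean a $\Vo$-valued weak solution of the Cauchy problem for \eqref{cl} such that
\begin{equation}\label{ent}
\eta(u)_t+q(u)_x\le0 .
\end{equation}
Here \eqref{ent} is tested against nonnegative functions in $C^\infty_c([0,\infty)\times\RR)$, with the initial term $\eta(u(0))$ included.

\begin{definition}\label{def:trace}
A solution $u$ has \emph{strong traces} if, for each Lipschitz curve $x=h(t)$, there are functions $u_\pm(t)$ such that, for all $T>0$,
\[
\lim_{n\to\infty}\int_0^T\sup_{0<y<1/n}|u(t,h(t)\pm y)-u_\pm(t)|\,dt=0 .
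\]
\end{definition}

As is implicit in \cite{CKV}, it is understood that $f,\eta,q$ are bounded on $\Vo$ and that the traces belong to $\Vo$. Both properties are automatic when $\Vo$ is closed.

Let $\Sweak$ be the class of solutions with strong traces. Given an open set $\mathcal O$ with $\overline{\mathcal O}\subset\V$, let $\Sbv$ be the class of $\mathcal O$-valued solutions with $\TV(u(t))\le\eps$ for all $t\ge0$. A $BV$ function has one-sided limits, so $\Sbv\subset\Sweak$ by dominated convergence.

\begin{theorem}\label{theo}
Let Assumption \ref{assum} hold, and let $\mathcal O$ be open with $\overline{\mathcal O}\subset\V$. There are $\eps,\Lambda>0$ with the following property. For all $R,T>0$ there is a constant $K$ such that, for $\bar u\in\Sbv$, $u\in\Sweak$ and almost every $t\in(0,T)$,
\begin{equation}\label{holder}
\|u(t)-\bar u(t)\|_{L^2(-R,R)}\le K\|u(0)-\bar u(0)\|_{L^2(\Omega)}^{1/2},
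\end{equation}
where $\Omega=(-R-\Lambda T-1,R+\Lambda T+1)$.

In particular, if $u_n\in\Sweak$ and $u_n(0)-\bar u(0)\to0$ in $L^2(\RR)$, then $u_n\to\bar u$ in $L^\infty(0,T;L^2(-R,R))$ for all $R,T>0$. Moreover, $\bar u$ is the only element of $\Sweak$ with its initial value.
\end{theorem}

The second paragraph is the main theorem of Chen, Krupa and Vasseur \cite[Theorem 1.3]{CKV}. The rate \eqref{holder} is due to Chen, Faile and Krupa \cite{CFK}. Our contribution is the proof.

The relative entropy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}. It was extended to the stability of shocks by means of shifts \cite{V,Le,LV} and weights \cite{KV}. The proof in \cite{CKV} has three parts. The first is a contraction estimate for a small shock, with a weight whose jump is proportional to the strength. Its proof is the object of the paper \cite{GKV} by Golding, Krupa and Vasseur. The second is a version of the front tracking algorithm of \cite{BJ}, with two Riemann solvers and non-physical fronts, in which the shocks follow shifts. The third is a compactness argument, which leads to the uniqueness theorem of \cite{BL} through bounds along space-like curves.

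In \cite{CFK} the third part is replaced by an $L^1$ error estimate for the scheme of \cite{BC}. This requires a sharper form of the contraction estimate, which is also an input in recent extensions such as \cite{KMOV}. For uniqueness within the small $BV$ class, see also \cite{BG,BDL}.

We keep from \cite{CKV} the idea of tracking shifted fronts with a weight built on the Glimm potential. We keep from \cite{CFK} the idea of estimating the shifts by the dissipation and then using $L^1$ stability. No result of these papers, or of \cite{GKV}, is used. There are two main simplifications.

\emph{The shock estimate.} In \cite{GKV} the dissipation is first bounded at points of continuity of the perturbation. It is then maximized over the shocks issuing from a given state, and this implicitly defined maximum is studied through its first two derivatives; see also \cite{Fa}. We do not maximize. We integrate the first derivative of the dissipation along two segments, and find an explicit cubic polynomial up to small relative errors. One inequality (Lemma \ref{lem:key}) then covers points of continuity and shocks together, and has the sharper form needed for \eqref{holder}.

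\emph{The front tracking.} For two equations, an interaction turns two fronts into two fronts. So the number of fronts can be bounded before we choose a threshold below which fronts are erased. This removes the simplified solver, the non-physical fronts, their generation count and the perturbation of speeds. Discarding weak fronts is an idea of Risebro \cite{Ri}, and $2\times2$ schemes without non-physical fronts are classical \cite{BC}. The version given here needs only a short count, which does not depend on how the fronts move.

Section \ref{sec:prelim} collects the classical facts that we use. Section \ref{sec:idea} explains the method and reduces Theorem \ref{theo} to Proposition \ref{prop:main}. Single waves are treated in Section \ref{sec:wave}, the algorithm in Section \ref{sec:front}, and the weight in Section \ref{sec:weight}. Proposition \ref{prop:main} is proved in Section \ref{sec:proof}.

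\section{Preliminaries}\label{sec:prelim}

Fix $d\in\V$. Below, $v$ and $v_\pm$ range over $\Vo$, while $b$ and $b'$ range over a small closed ball around $d$. Unless stated otherwise, $K$ and the constants in $O(\cdot)$ depend only on the system and on $d$.

\subsection*{Relative quantities}
Taylor's formula, convexity and the boundedness of $\Vo$ give
\begin{equation}\label{equiv}
K^{-1}|v-b|^2\le\eta(v|b)\le K|v-b|^2,\qquad |q(v;b)|\le K\eta(v|b).
\end{equation}
Both $\eta(v|b)$ and $q(v;b)$ are Lipschitz in $b$, uniformly in $v$. For constant $b$, every solution satisfies
\begin{equation}\label{rel}
\eta(u|b)_t+q(u;b)_x\le0,
\end{equation}
in the same sense as \eqref{ent}. The flux of relative entropy through a line of speed $\sigma$ is
\[
G_\sigma(v;b)=q(v;b)-\sigma\eta(v|b).
\]
The following relations are immediate from the definitions:
\begin{align}
&G_\sigma(v_+;b)\le G_\sigma(v_-;b)\quad\text{if $(v_-,v_+,\sigma)$ is entropic},\label{jump}\\
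&dG_\sigma(v;b)=(\eta'(v)-\eta'(b))\cdot(f'(v)-\sigma)\,dv-\eta(v|b)\,d\sigma\quad\text{for $v\in\V$ and fixed $b$},\label{dG}\\
&\eta(v|b')-\eta(v|b)=\eta(b|b')-(\eta'(b')-\eta'(b))\cdot(v-b),\label{three}\\
&q(v;b')-q(v;b)=q(b;b')-(\eta'(b')-\eta'(b))\cdot(f(v)-f(b)).\label{threeq}
\end{align}
Identities \eqref{three} and \eqref{threeq} hold for all $b,b'\in\V$. Differentiating $q'=\eta'f'$ shows that $\eta''f'$ is symmetric.

\subsection*{Wave curves}
We recall the local theory of Lax and Glimm \cite{Lax,Gl}; see \cite[Chapters 5 and 7]{B}. Normalize $\lambda_k'\cdot r_k=1$. For small $\alpha$, the $k$-wave of strength $\alpha$ with left state $b$ has a right state $T_k(\alpha)b$, which is $C^2$ in $(\alpha,b)$ and satisfies
\[
T_k(\alpha)b=b+\alpha r_k(b)+O(\alpha^2),\qquad \lambda_k(T_k(\alpha)b)=\lambda_k(b)+\alpha .
\]
For $\alpha\ge0$ the wave is a rarefaction, and $T_k(\alpha)$ is the flow of $r_k$. For $\alpha<0$ it is a shock, whose speed is $C^2$ in $(\alpha,b)$ and equals $\lambda_k(b)+\alpha/2+O(\alpha^2)$.

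The Riemann problem $(b,b')$ is solved by the unique small $\beta_1,\beta_2$ with $b'=T_2(\beta_2)T_1(\beta_1)b$, and $|\beta_1|+|\beta_2|\le K|b'-b|$. If $b'=T_{k'}(\alpha')T_k(\alpha)b$, then
\begin{equation}\label{glimm}
\sum_{i=1,2}\bigl|\beta_i-\alpha\mathbf 1_{\{k=i\}}-\alpha'\mathbf 1_{\{k'=i\}}\bigr|\le K_0|\alpha\alpha'| .
\end{equation}

\subsection*{The semigroup}
From the $L^1$ theory we need only the following statement; see also \cite[Chapters 8 and 9]{B}. Property (ii) is the Lipschitz estimate, localized by the finite speed of propagation.

\begin{theorem}[\cite{BC,BLY}]\label{theo:semi}
There are $\eps_0,L_0,\Lambda_0>0$, a set $\mathcal D$ of $\V$-valued functions containing
\[
\mathcal D_0=\{w\in d+L^1(\RR):\ \TV(w)\le\eps_0\},
\]
and a semigroup $\Phi_t:\mathcal D\to\mathcal D$, Lipschitz in $(t,w)$ for the $L^1$ distance, with the following properties.
\begin{itemize}
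\item[(i)] If $w\in\mathcal D$ is a step function, then for small $t$ the function $\Phi_tw$ is obtained by piecing together the Lax solutions of the Riemann problems at the jumps of $w$.
\item[(ii)] For $w,w'\in\mathcal D_0$ and $R,t>0$,
\[
\|\Phi_tw-\Phi_tw'\|_{L^1(-R,R)}\le L_0\|w-w'\|_{L^1(-R-\Lambda_0t,R+\Lambda_0t)} .
\]
\end{itemize}
\end{theorem}

\subsection*{Traces}
The next lemma is standard (compare \cite{LV}). Its short proof is in the appendix.

\begin{lemma}\label{lem:trace}
Let $u\in\Sweak$.
\begin{itemize}
\item[(i)] Along any Lipschitz curve $h$, the triple $(u_-,u_+,\dot h)$ is entropic for almost every $t$.
\item[(ii)] Let $W:\Vo\to\RR$ be bounded and upper semicontinuous, and let $t_0\ge0$, $x_0\in\RR$. There is a Lipschitz curve $h$ on $[t_0,\infty)$ with $h(t_0)=x_0$ such that, for almost every $t$,
\[
\inf W\le\dot h\le\max\{W(u_-),W(u_+)\},
\]
and $\dot h=W(u_-)$ if $u_-=u_+$ is a point of continuity of $W$.
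\end{itemize}
\end{lemma}

\section{Weighted relative entropy and shifts}\label{sec:idea}

We compare an arbitrary element of $\Sweak$ directly with a trajectory of the semigroup.

\begin{proposition}\label{prop:main}
For each $d\in\V$ there are $\eps_d,\Lambda>0$ with the following property. Let $R,T>0$ and $\Omega=(-R-\Lambda T-1,R+\Lambda T+1)$. There is a constant $K$ such that, for $u\in\Sweak$, for $w\in d+L^1(\RR)$ with $\TV(w)\le\eps_d$, and for almost every $t\in(0,T)$,
\[
\|u(t)-\Phi_tw\|^2_{L^2(-R,R)}\le K\|u(0)-w\|_{L^2(\Omega)} .
\]
\end{proposition}

The proof follows the quantity $\int a\,\eta(u|\psi)\,dx$, where $\psi(t)$ and the weight $a(t)$ are step functions. A jump of $\psi$ from $u_L$ to $u_R$ along $x=h(t)$ contributes at most
\begin{equation}\label{contrib}
a_+G_{\dot h}(u_+;u_R)-a_-G_{\dot h}(u_-;u_L)
\end{equation}
to its time derivative, where $a_\pm$ are the weights on the two sides. The main task is to choose $h$ so that \eqref{contrib} is negative when $(u_L,u_R)$ is a shock.

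Burgers' equation, with $\eta=u^2/2$ and $a_\pm=1$, shows what to expect. Let $(u_L,u_R)$ have strength $s$ and speed $\sigma_0$, and let $(u_-,u_+)$ be a shock of strength $\tau\ge0$ and speed $\dot h$. Then \eqref{contrib} equals
\begin{equation}\label{burgers}
-\frac s2(\dot h-\sigma_0)^2-\frac1{24}(2\tau+s)(\tau-s)^2 .
\end{equation}
For a $1$-shock of a system the same polynomial appears, together with terms involving the component of $u_--u_L$ along $r_2$. A ratio $a_-/a_+=e^{s/\rho}$, with $\rho$ small, absorbs these terms, but creates a cubic term of the wrong sign. In suitable coordinates, \eqref{burgers} dominates this cubic term for $|u_--u_L|<3\rho$. On the other hand, for $|u_--u_L|>2\rho$ it is enough to move $h$ quickly to the left. The two ranges overlap, and we switch from one to the other at $5\rho/2$.

The first term of \eqref{burgers} measures how far $\psi$ is from solving \eqref{cl}. This is what allows the comparison with $\Phi_tw$.

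\begin{proof}[Proof of Theorem \ref{theo}]
Cover $\overline{\mathcal O}$ by finitely many balls with centers $d$ and radii $\eps_d/5$. Let $\eps$ be the smallest radius, and let $\Lambda$ be the largest of the corresponding constants in Proposition \ref{prop:main}. If $\bar u\in\Sbv$, then $\|\bar u(0)-d\|_\infty\le2\eps_d/5$ for one of the centers. Let $w$ equal $\bar u(0)$ on $\Omega$ and $d$ elsewhere, so that $\TV(w)\le\eps_d$. Proposition \ref{prop:main}, applied to $\bar u\in\Sweak$, gives $\bar u(t)=\Phi_tw$ on $(-R,R)$ for almost every $t<T$. Applied to $u$, it then gives \eqref{holder}.
\end{proof}

\section{Relative entropy for a single wave}\label{sec:wave}

Put $\lambda_*=\frac12(\lambda_1(d)+\lambda_2(d))$. Estimates of the following type were first proved in \cite{GKV}, with zero on the right-hand side, and in \cite{CFK}.

\begin{proposition}\label{prop:shock}
For every small enough $\rho>0$ there are $\eps_1,c,\Lambda_1>0$ with the following property. Let $u_R=T_k(-s)u_L$ be a shock of speed $\sigma_0$, with $|u_L-d|\le\eps_1$ and $0<s\le\eps_1$. Let $a_\pm\ge1$ satisfy
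\begin{equation}\label{ratio}
a_-/a_+=e^{s/\rho}\ \text{ if }k=1,\qquad a_+/a_-=e^{s/\rho}\ \text{ if }k=2 .
\end{equation}
For $u\in\Sweak$, $t_0\ge0$ and $x_0\in\RR$, there is a Lipschitz curve $h$ on $[t_0,\infty)$, with $h(t_0)=x_0$, such that almost everywhere
\begin{equation}\label{diss}
a_+G_{\dot h}(u_+;u_R)-a_-G_{\dot h}(u_-;u_L)\le-cs|\dot h-\sigma_0|^2 .
\end{equation}
Moreover $-\Lambda_1\le\dot h<\lambda_*$ if $k=1$, and $\lambda_*<\dot h\le\Lambda_1$ if $k=2$.
\end{proposition}

The reflection $x\mapsto-x$ replaces $(f,q)$ by $(-f,-q)$. It exchanges the two families and preserves Assumption \ref{assum}. So we may take $k=1$, and also $a_+=1$.

Since $\eta''f'$ is symmetric, $r_1(d)$ and $r_2(d)$ are orthogonal for $\eta''(d)$. We multiply $(\eta,q)$ by a positive constant and change the unknown linearly, so that
\[
\eta''(d)=I,\qquad f'(d)=\operatorname{diag}(\lambda_1(d),\lambda_2(d)),\qquad r_1(d)=e_1 .
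\]
Then $\partial_1\lambda_1(d)=1$. Let $g=\lambda_2(d)-\lambda_1(d)>0$. We choose $\eps_1$ so that, in these coordinates,
\[
|u_L-d|\le\rho^2,\qquad s\le\rho^2,\qquad\text{and hence}\qquad \kappa:=e^{s/\rho}-1=\frac s\rho\,(1+O(\rho)).
\]
The constants in $O(\cdot)$ do not depend on $\rho$. Let
\[
B=\{v:\ |v-u_L|\le\tfrac52\rho\}.
\]
For $v\in B$, write $S=S(v,\tau)=T_1(-\tau)v$, and let $\sigma=\sigma(v,\tau)$ be the speed of this shock, with $\sigma(v,0)=\lambda_1(v)$. Beyond $\tau=\rho$, we continue $\tau$ as an increasing parameter along the global curve $S_v^1$. Define
\[
D(v,\tau)=G_\sigma(S;u_R)-(1+\kappa)G_\sigma(v;u_L).
\]

\begin{lemma}\label{lem:key}
Let $\rho$ be small enough, and let $v=u_L+z\in B$. For $0\le\tau\le\rho$,
\[
D(v,\tau)\le-\frac{E}{50},\qquad\text{where}\quad E=s|z|^2+(s+\tau)(\tau-s)^2 .
\]
For $\tau\ge\rho$ we have $D(v,\tau)\le D(v,\rho)$.
\end{lemma}

\begin{proof}
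\emph{Step 1: a differential identity.} Write $D=D_0-\kappa G_\sigma(v;u_L)$, so that $D_0(u_L,s)=0$. Put
\[
\omega(v,\tau)=\eta'(S)-\eta'(v),\qquad p(v,\tau)=\eta(v|S),
\]
and let $\omega_0,p_0$ be the values of these functions at $(u_L,s)$. Differentiating the Rankine--Hugoniot relation gives
\[
(f'(S)-\sigma)\,dS=(f'(v)-\sigma)\,dv+(S-v)\,d\sigma .
\]
We insert this in \eqref{dG}. The coefficient of $d\sigma$ in $dD_0$ is then
\[
(\eta'(S)-\eta'(u_R))\cdot(S-v)-\eta(S|u_R)+\eta(v|u_L)=p+\eta(v|u_L)-\eta(v|u_R),
\]
by \eqref{three}. Again by \eqref{three},
\begin{equation}\label{affine}
\eta(v|u_L)-\eta(v|u_R)=\omega_0\cdot z-p_0 .
\end{equation}
Therefore
\begin{equation}\label{dD}
dD_0=(\omega-\omega_0)\cdot(f'(v)-\sigma)\,dv+(p-p_0+\omega_0\cdot z)\,d\sigma .
\end{equation}
(For fixed $v$, this is the classical formula for the entropy dissipation along a shock curve; see \cite{DiP,LV}. Its form at the maximizing shock appears in \cite{GKV}.)

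\emph{Step 2: expansions.} Until Step 6 we assume $\tau\le\rho$, so all states are within $O(\rho)$ of $d$. Write $z=(z_1,z_2)$ and $m=|z_2|+\rho|z|$. We have $\partial_\tau S=-e_1+O(\rho)$ and $\partial_vS=I+O(\tau)$, and the gradient of $\eta(v|S)$ in $S$ is $\eta''(S)(S-v)$. Together with the expansion of the shock speed, this gives
\begin{equation}\label{exp}
\begin{aligned}
\omega_0&=-se_1+O(\rho s),&\qquad \partial_v\omega&=O(\tau),\\
\partial_\tau p&=\tau(1+O(\rho)),&\partial_vp&=O(\tau^2),\\
\partial_\tau\sigma&=-\tfrac12+O(\rho),&\partial_v\sigma\cdot z&=z_1+O(m).
\end{aligned}
\end{equation}
These hold at every point of $B\times[0,\rho]$. For $v'\in B$, the off-diagonal entries of $f'(v')$ are $O(\rho)$. By the characteristic equation, its upper left entry is thus $\lambda_1(v')+O(\rho^2)$. So, for any speed $\sigma=\lambda_1(d)+O(\rho)$,
\begin{equation}\label{matrix}
(f'(v')-\sigma)z=\Bigl((\lambda_1(v')-\sigma)z_1+O(\rho m),\ gz_2+O(\rho|z|)\Bigr)=O(m).
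\end{equation}

\emph{Step 3: integration along two segments.} We first integrate \eqref{dD} along $(u_L+\theta z,s)$, $0\le\theta\le1$. On this segment $\omega-\omega_0=O(s|z|)$, and the coefficient of $d\sigma$ is $-\theta sz_1+O(\rho s|z|)$. By \eqref{exp} and \eqref{matrix},
\[
D_0(v,s)=-\tfrac12sz_1^2+O(s|z|m).
\]
Next we fix $v$ and let the strength vary from $s$ to $\tau$. By \eqref{dD} and \eqref{exp},
\[
\partial_\tau D_0=\bigl(-\tfrac12+O(\rho)\bigr)\Bigl(\tfrac12(\tau^2-s^2)(1+O(\rho))-sz_1+O(\rho s|z|)\Bigr).
\]
Since $s|z||\tau-s|\le E$, integration gives
\[
D_0(v,\tau)-D_0(v,s)=-\tfrac1{12}(\tau+2s)(\tau-s)^2+\tfrac12sz_1(\tau-s)+O(\rho E).
\]
Put $\xi=z_1-\frac12(\tau-s)$. Adding the two contributions and completing the square, we recover the polynomial \eqref{burgers}:
\begin{equation}\label{D0}
D_0(v,\tau)=-\tfrac12s\xi^2-\tfrac1{24}(2\tau+s)(\tau-s)^2+O(s|z||z_2|+\rho E).
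\end{equation}

\emph{Step 4: the term due to the weight.} Keep $\sigma=\sigma(v,\tau)$ fixed, and let $v_\theta=u_L+\theta z$. By \eqref{dG},
\[
G_\sigma(v;u_L)=\int_0^1(\eta'(v_\theta)-\eta'(u_L))\cdot(f'(v_\theta)-\sigma)z\,d\theta .
\]
The first factor is $\theta z+O(\rho|z|)$. For the second we use \eqref{matrix}, with
\[
\lambda_1(v_\theta)-\sigma=(\theta-1)z_1+\tfrac12\tau+O(m+\rho^2).
\]
The integrand is therefore $\theta\bigl((\theta-1)z_1+\frac12\tau\bigr)z_1^2+\theta gz_2^2+O(\rho|z|m)$, and
\[
G_\sigma(v;u_L)=\tfrac12gz_2^2-\tfrac16z_1^2\bigl(z_1-\tfrac32\tau\bigr)+O(\rho|z|m).
\]
In particular $G_\sigma(v;u_L)=O(|z|m)$. It follows that
\begin{equation}\label{weightterm}
-\kappa G_\sigma(v;u_L)=-\frac{g}{2\rho}sz_2^2+\frac s{6\rho}z_1^2\bigl(z_1-\tfrac32\tau\bigr)+O(s|z||z_2|+\rho E).
\end{equation}

\emph{Step 5: the sign.} The cubic term in \eqref{weightterm} can be positive only if $z_1>\frac32\tau$. In that case
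\[
z_1\bigl(z_1-\tfrac32\tau\bigr)\le\bigl(z_1-\tfrac12\tau\bigr)^2\le\xi^2\qquad\text{and}\qquad z_1\le\tfrac52\rho .
\]
So the cubic term is at most $\frac5{12}s\xi^2$. By Young's inequality, the errors $O(s|z||z_2|)$ are at most $\frac g{4\rho}sz_2^2+O(\rho E)$. Adding \eqref{D0} and \eqref{weightterm}, we get
\[
D(v,\tau)\le-\frac1{12}s\xi^2-\frac1{24}(s+\tau)(\tau-s)^2-\frac g{4\rho}sz_2^2+O(\rho E).
\]
Since $z_1^2\le2\xi^2+\frac12(\tau-s)^2$, we have $E\le2s\xi^2+\frac32(s+\tau)(\tau-s)^2+sz_2^2$. Hence $D\le-E/36+O(\rho E)\le-E/50$ for small $\rho$.

\emph{Step 6: strong shocks.} For fixed $v$, identity \eqref{dD} holds along the whole shock curve, and gives
\[
\partial_\tau D=\bigl(p-p_0+\omega_0\cdot z+\kappa\eta(v|u_L)\bigr)\,\partial_\tau\sigma .
\]
Let $\tau\ge\rho$. By (k), $\partial_\tau\sigma\le0$ and $p(v,\tau)\ge p(v,\rho)\ge\rho^2/4$. Since $\omega_0\cdot z-p_0=O(\rho^3)$, we obtain $\partial_\tau D\le0$.
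\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shock}]
Let
\[
\tilde\eta(v)=(1+\kappa)\eta(v|u_L)-\eta(v|u_R),\qquad \tilde q(v)=(1+\kappa)q(v;u_L)-q(v;u_R).
\]
By \eqref{affine}, $\tilde\eta$ is convex and $\tilde\eta(u_L)<0$. By \eqref{affine} and \eqref{exp}, for $v=u_L+z\in\partial B$,
\[
\tilde\eta(v)=s\Bigl(\frac{|z|^2}{2\rho}-z_1+O(\rho^2)\Bigr)\ge s\rho\Bigl(\frac{25}8-\frac52+O(\rho)\Bigr)\ge\frac{s\rho}2 .
\]
By convexity, $\tilde\eta\ge s\rho/2$ on $\Vo\setminus B$ as well. Also $|\tilde q|\le Ks/\rho$ on $\Vo$. So we can choose $\Lambda_1\ge\max_B|\lambda_1|$, independent of the shock, such that
\begin{equation}\label{fast}
-\Lambda_1\tilde\eta-\tilde q\le-s\quad\text{on }\Vo\setminus B .
\end{equation}

As in \cite{GKV}, we use a discontinuous velocity field. Let $W=\lambda_1$ on $B$ and $W=-\Lambda_1$ elsewhere, and let $h$ be given by Lemma \ref{lem:trace}(ii). Then $-\Lambda_1\le\dot h<\lambda_*$ for small $\rho$. Fix a time at which both conclusions of Lemma \ref{lem:trace} hold. We claim that
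\[
\dot h\le W(u_-).
\]
Otherwise $W(u_-)<\dot h\le W(u_+)$. This forces $u_+\ne u_-$, $u_+\in B$ and $\dot h\le\lambda_1(u_+)$, which contradicts (g).

Let $J$ be the left-hand side of \eqref{diss}. By \eqref{jump}, $J\le\dot h\,\tilde\eta(u_-)-\tilde q(u_-)$. There are three cases.

\emph{Case 1: $u_-\notin B$.} Then $\dot h=-\Lambda_1$, and $J\le-s$ by \eqref{fast}.

\emph{Case 2: $u_-=u_+\in\partial B$.} Then $\tilde\eta(u_-)>0$ and $\dot h\le\lambda_1(u_-)$. By Lemma \ref{lem:key},
\[
J\le\lambda_1(u_-)\tilde\eta(u_-)-\tilde q(u_-)=D(u_-,0)\le-s\rho^2/8 .
\]

\emph{Case 3: $u_-\in B$, and Case 2 does not occur.} Then $u_+=S(u_-,\tau)$ and $\dot h=\sigma(u_-,\tau)$ for some $\tau\ge0$. If $u_+\ne u_-$, this follows from (h). If $u_+=u_-$, it holds with $\tau=0$, because $W$ is continuous in the interior of $B$. Thus $J=D(u_-,\tau)$. If $\tau\ge\rho$, Lemma \ref{lem:key} gives $J\le-s\rho^2/200$. If $\tau\le\rho$, it gives \eqref{diss}, because
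\[
|\dot h-\sigma_0|=|\sigma(u_-,\tau)-\sigma(u_L,s)|\le K(|u_--u_L|+|\tau-s|).
\]

Since $|\dot h-\sigma_0|$ is bounded in terms of $\Lambda_1$, inequality \eqref{diss} holds in all cases, with $c$ depending on $\rho$.
\end{proof}

A small rarefaction jump needs neither a weight nor a shift. The role of (d) is the same as in \cite{CKV}.

\begin{proposition}\label{prop:rar}
Let $u_R=T_k(\alpha)u_L$, with $u_L$ near $d$ and $\alpha\ge0$ small, and let $\sigma=\lambda_k(u_L)$. For every entropic triple $(v_-,v_+,\sigma)$,
\[
G_\sigma(v_+;u_R)-G_\sigma(v_-;u_L)\le K\alpha^2 .
\]
\end{proposition}

\begin{proof}
Let $r=r_k(u_L)$ and $\ell=\eta''(u_L)r$. Since $\eta''f'$ is symmetric, $\ell$ is a left eigenvector of $f'(u_L)$ for the eigenvalue $\sigma$. Differentiating $f'r_k=\lambda_kr_k$ along $r_k$ gives $\ell\cdot f''(u_L)(r,r)=\ell\cdot r>0$. So $\ell\cdot f$ is convex, by (d).

We have $\eta'(u_R)-\eta'(u_L)=\alpha\ell+O(\alpha^2)$ and $G_\sigma(u_L;u_R)=O(\alpha^2)$. By \eqref{jump}, \eqref{three} and \eqref{threeq}, the quantity to be estimated is at most
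\[
G_\sigma(v_-;u_R)-G_\sigma(v_-;u_L)=-\alpha\,\ell\cdot\bigl(f(v_-)-f(u_L)-f'(u_L)(v_--u_L)\bigr)+O(\alpha^2).
\]
The first term on the right is nonpositive, by convexity.
\end{proof}

\section{Front tracking with erasure}\label{sec:front}

From now on we fix $\rho$ as in Proposition \ref{prop:shock}, and constants may depend on it.

A \emph{configuration} is a finite ordered list of fronts $(k_j,\alpha_j,x_j)$, $1\le j\le N$, with families $k_j\in\{1,2\}$, strengths $\alpha_j\in\RR$ and positions $x_1\le\dots\le x_N$. It determines states and a step function by
\[
b_0=d,\qquad b_j=T_{k_j}(\alpha_j)b_{j-1},\qquad \psi=b_j\ \text{ on }(x_j,x_{j+1}),
\]
where $x_0=-\infty$ and $x_{N+1}=+\infty$. A front is a shock if $\alpha_j<0$, and a rarefaction otherwise. Fronts $i<j$ are \emph{approaching} if $k_i>k_j$, or if $k_i=k_j$ and at least one of them is a shock. With $K_0$ from \eqref{glimm}, the Glimm functionals are
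\[
L=\sum_j|\alpha_j|,\qquad Q=\sum_{i<j\text{ approaching}}|\alpha_i\alpha_j|,\qquad\Upsilon=L+2K_0Q .
\]

We consider only configurations with $\Upsilon\le\eps_2$, whose states are then within $K\eps_2$ of $d$. We take $\eps_2\le\min\{\frac12,\frac\rho2,\frac1{2K_0}\}$ so small that Propositions \ref{prop:shock} and \ref{prop:rar} apply to every front, and that $\lambda_1(b_j)<\lambda_*<\lambda_2(b_j)$ for all $j$. One more smallness condition on $\eps_2$ will appear in Section \ref{sec:proof}.

Let $u$ and $w$ be as in Proposition \ref{prop:main}, and let $0<\delta<1$. Choose a step function $\psi^0$, equal to $d$ near $\pm\infty$, with
\[
\TV(\psi^0)\le\TV(w),\qquad\|\psi^0-w\|_\infty\le\delta .
\]
Replace each jump of $\psi^0$ by the $1$-wave and the $2$-wave of its Riemann problem. This gives the initial configuration, which has $\Upsilon\le\eps_2$ if $\eps_d$ is small. Let $N_0$ be its number of fronts, and put
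\[
\nu=\frac{\delta}{N_0+1/\delta}.
\]

We allow three operations on a configuration.
\begin{itemize}
\item[(I)] \emph{Interaction.} Suppose that two consecutive fronts are approaching, have the same position, and have strengths $\alpha,\alpha'$ with $|\alpha|,|\alpha'|\ge\nu$. Replace them, at that position, by the $1$-wave $\beta_1$ and the $2$-wave $\beta_2$ which solve the Riemann problem for their outer states.
\item[(S)] \emph{Splitting.} Replace a front of strength $\alpha>2\delta$ by two fronts of strengths $\delta$ and $\alpha-\delta$, with the same family and position.
\item[(E)] \emph{Erasure.} Remove from the list a front with $|\alpha|<\nu$. The other fronts keep their strengths, so the states to its right are recomputed.
\end{itemize}

One consequence of \eqref{glimm} gives all the interaction estimates that we need. Write $\alpha^\pm=\max\{\pm\alpha,0\}$, and let each of $\varphi_1,\varphi_2$ be one of the functions
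\[
0,\qquad|\alpha|,\qquad\alpha^-,\qquad(\alpha-\delta)^+ .
\]
These are $1$-Lipschitz and vanish at $0$. They satisfy $\varphi(\alpha+\alpha')\le\varphi(\alpha)+\varphi(\alpha')$ whenever $\alpha$ or $\alpha'$ is negative. So, in an interaction of fronts of families $k$ and $k'$,
\begin{equation}\label{subadd}
\varphi_1(\beta_1)+\varphi_2(\beta_2)\le\varphi_k(\alpha)+\varphi_{k'}(\alpha')+K_0|\alpha\alpha'| .
\end{equation}

\begin{proposition}\label{prop:count}
Starting from the initial configuration, perform any sequence of operations, and between them move the fronts in any way that preserves their order. Then:
\begin{itemize}
\item[(i)] $Q$ and $\Upsilon$ never increase, and an interaction decreases $Q$ by at least $\frac12|\alpha\alpha'|$;
\item[(ii)] the total number of operations is bounded in terms of $N_0$ and $\delta$;
\item[(iii)] the changes of $\psi$ caused by the operations, measured in $L^\infty$, add up to at most $K\delta$.
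\end{itemize}
\end{proposition}

\begin{proof}
(i) Motions and splittings do not change $L$ or $Q$, and erasures do not increase them. Consider an interaction. By \eqref{subadd}, $\Delta L\le K_0|\alpha\alpha'|$. Fix any third front. The total strength of those members of the pair which approach it has the form appearing in \eqref{subadd}, with the same $\varphi_1,\varphi_2\in\{0,|\alpha|,\alpha^-\}$ before and after the interaction. So it grows by at most $K_0|\alpha\alpha'|$. The two outgoing fronts do not approach each other. Hence
\[
\Delta Q\le(K_0L-1)|\alpha\alpha'|\le-\tfrac12|\alpha\alpha'|,\qquad\Delta\Upsilon\le0 .
\]

(ii) Initially $Q\le\frac12$, so there are at most $\nu^{-2}$ interactions. By \eqref{subadd} and (i), the nonnegative quantity
\[
\sum_j(\alpha_j-\delta)^++2K_0Q
\]
never increases. It is initially at most $\Upsilon\le1$, and each splitting decreases it by $\delta$. So there are at most $1/\delta$ splittings. An interaction preserves the number of fronts, a splitting adds one, and an erasure removes one. So there are at most $N_0+1/\delta$ erasures.

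(iii) Interactions and splittings leave $\psi$ unchanged; for splittings, recall that $T_k(\alpha)$ is a flow for $\alpha\ge0$. The map $T_k(\alpha)$ has Lipschitz constant at most $1+K|\alpha|$. So an erasure changes each state by at most $K\nu\prod_j(1+K|\alpha_j|)\le K\nu e^{KL}$. We conclude from $(N_0+1/\delta)\nu=\delta$.
\end{proof}

We can now construct $\psi(t)$. At time $t_0=0$, perform operations, in any order, until none is possible. Then every front has $\nu\le|\alpha_j|$ and $\alpha_j\le2\delta$, and consecutive approaching fronts are at distinct positions. Move each rarefaction with speed $\lambda_{k_j}(b_{j-1})$. Move each shock along the curve given by Proposition \ref{prop:shock} for the solution $u$.

Two consecutive fronts which are not approaching move strictly apart. Indeed, there are two possibilities. They may be a $1$-front and a $2$-front, whose speeds are separated by $\lambda_*$. Or they are rarefactions of the same family, whose speeds differ by the strength of the left one.

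So the positions are strictly ordered on an interval $(t_0,t_1)$, where $t_1>t_0$ is the first time at which two approaching fronts meet. At time $t_1$ at least one operation is possible. We again perform operations until none is possible, and restart. By Proposition \ref{prop:count}(ii) there are only finitely many restart times $t_n$, so $\psi(t)$ is defined for all $t\ge0$. Simultaneous or multiple collisions need no special treatment.

\section{The weight function}\label{sec:weight}

To a configuration we attach the weight
\[
a(x)=\exp\Biggl[\frac1\rho\Biggl(\ \sum_{k_j=1,\ x_j>x}\alpha_j^-+\sum_{k_j=2,\ x_j<x}\alpha_j^-+2K_0Q\Biggr)\Biggr].
\]
This is a multiplicative variant of the weight in \cite{CKV}.

\begin{proposition}\label{prop:a}
We have $1\le a\le2$. When the positions are distinct, $a$ is continuous across rarefactions and satisfies \eqref{ratio} across shocks. No operation increases $a$ at any point other than the positions of the fronts.
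\end{proposition}

\begin{proof}
The exponent lies between $0$ and $\Upsilon/\rho\le\frac12$, and the jumps of $a$ are read from the formula. A splitting leaves $a$ unchanged, and an erasure does not increase it. For an interaction, apply \eqref{subadd} with $(\varphi_1,\varphi_2)=(\alpha^-,0)$ if $x$ is to the left of the interaction point, and with $(0,\alpha^-)$ if $x$ is to the right. The two sums together grow by at most $K_0|\alpha\alpha'|$. By Proposition \ref{prop:count}(i), $2K_0Q$ decreases by at least this amount.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

By \eqref{equiv}, we can choose $\Lambda\ge\Lambda_0$ such that $|q(v;b)|\le\Lambda\eta(v|b)$. For $0\le t\le T$, let
\[
I_t=\{x:\ |x|\le R+\Lambda(T-t)\},\qquad\phi(t,x)=(1-\operatorname{dist}(x,I_t))^+ .
\]
The function $\phi$ vanishes outside $\Omega$, and $\phi_t=-\Lambda|\phi_x|$. Therefore
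\begin{equation}\label{cone}
\phi_t\,\eta(v|b)+\phi_x\,q(v;b)\le0 .
\end{equation}
Put $\mu=\|u(0)-w\|_{L^2(\Omega)}$. Let $\psi(t)$ and $a(t)$ be given by Sections \ref{sec:front} and \ref{sec:weight}, and let $\sigma_j$ be the Rankine--Hugoniot speed of the shock $j$. Define
\[
F(t)=\int\phi\,a\,\eta(u|\psi)\,dx,\qquad P(t)=\sum_{\text{shocks with }x_j(t)\in I_t}|\alpha_j|\,|\dot x_j-\sigma_j|^2 .
\]
In this section $K$ may also depend on $R$ and $T$, but not on $u$, $w$ or $\delta$.

\medskip
\emph{Step 1: the relative entropy between restart times.} On $(t_n,t_{n+1})$ the positions are strictly ordered, and $a$ and $\psi$ are constant between consecutive fronts. Let $\chi_i(y)=\min\{1,iy^+\}$, and let $\zeta\ge0$ be smooth with compact support in $(t_n,t_{n+1})\cap(0,T)$. Test \eqref{rel}, for $b=b_j$, against
\[
\zeta(t)\,\phi(t,x)\,\chi_i(x-x_j(t))\,\chi_i(x_{j+1}(t)-x),
\]
and let $i\to\infty$. Multiply by the weight and sum over $j$. By \eqref{cone} and the strong traces $u_{j,\pm}$ along $x_j$, we obtain in the sense of distributions
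\[
F'\le\sum_j\phi(t,x_j)\Bigl[a(x_j+)\,G_{\dot x_j}(u_{j,+};b_j)-a(x_j-)\,G_{\dot x_j}(u_{j,-};b_{j-1})\Bigr].
\]
We apply Proposition \ref{prop:shock} to the shocks, and Proposition \ref{prop:rar} with Lemma \ref{lem:trace}(i) to the rarefactions. Both apply by Proposition \ref{prop:a}. Since the rarefactions satisfy $\sum\alpha_j^2\le2\delta L$, we get
\begin{equation}\label{between}
F'\le-cP+K\delta\qquad\text{on }(t_n,t_{n+1})\cap(0,T).
\end{equation}
As $F$ is bounded, it follows that $F$ has essential one-sided limits at the restart times.

\medskip
\emph{Step 2: the restart times.} Let $t_n<T$. The symbols $t_n-$ and $t_n+$ refer to the configurations before and after the operations at time $t_n$. Freeze the coefficients, and put
\[
\widehat F(t)=\int\phi(t_n,x)\,a(t_n+,x)\,\eta\bigl(u(t,x)\,|\,\psi(t_n+,x)\bigr)\,dx .
\]
Test \eqref{rel} with Lipschitz approximations of the finitely many fixed $BV$ functions of $x$ which occur here. This shows that $\widehat F'$ is bounded above, and that $\widehat F(0+)\le\widehat F(0)$, where $\widehat F(0)$ is computed from $u(0)$. So $\widehat F$ has no upward jump.

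The fronts move continuously, $a(t_n+)\le a(t_n-)$, and $\eta(v|b)$ is nonnegative and Lipschitz in $b$. Hence
\[
F(t_n+)=\widehat F(t_n+)\le\widehat F(t_n-)\le F(t_n-)+K\|\psi(t_n+)-\psi(t_n-)\|_\infty .
\]
For $n=0$, the values at $0-$ are computed from $u(0)$ and the initial configuration, so that $F(0-)\le K(\mu^2+\delta)$. We sum over $n$, using \eqref{between} and Proposition \ref{prop:count}(iii). By \eqref{equiv}, for almost every $t\in(0,T)$,
\begin{equation}\label{L2}
\|u(t)-\psi(t)\|^2_{L^2(-R,R)}+\int_0^tP(r)\,dr\le K(\mu^2+\delta).
\end{equation}

\medskip
\emph{Step 3: comparison with the semigroup.} We use the usual error formula for Lipschitz semigroups \cite{B}, in a local form. Let $\hat\psi(r)$ equal $\psi(r)$ on $\Omega$ and $d$ elsewhere. If $\eps_2$ is small enough, then $\hat\psi(r)\in\mathcal D_0$, and $\Phi_\theta\hat\psi(r)\in\mathcal D_0$ for small $\theta>0$ by Theorem \ref{theo:semi}(i). We also take $\eps_d\le\eps_0$. Fix $t<T$, and for $0\le r\le t$ put
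\[
\Gamma(r)=\|\Phi_{t-r}\hat\psi(r)-\Phi_tw\|_{L^1(-R,R)} .
\]
This function is Lipschitz between restart times. By Theorem \ref{theo:semi}(ii) and Proposition \ref{prop:count}(iii), its initial value and its jumps add up to at most $K\delta$.

Write $\Phi_{t-r}=\Phi_{t-r-\theta}\Phi_\theta$ and apply Theorem \ref{theo:semi}(ii) again. For almost every $r$,
\[
\Gamma'(r)\le L_0\limsup_{\theta\downarrow0}\frac1\theta\|\psi(r+\theta)-\Phi_\theta\hat\psi(r)\|_{L^1(I_r)} .
\]
By Theorem \ref{theo:semi}(i), the right-hand side is a sum of contributions from the fronts located in $I_r$. A shock contributes at most $K|\alpha_j||\dot x_j-\sigma_j|$. A rarefaction contributes at most $K\alpha_j^2$, because the exact fan has width $\alpha_j\theta$ and height $O(\alpha_j)$. By the Cauchy--Schwarz inequality and $L\le1$,
\[
\Gamma'(r)\le K\sqrt{P(r)}+K\delta .
\]
Integrating and using \eqref{L2}, we find for almost every $t$
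\begin{equation}\label{L1}
\|\psi(t)-\Phi_tw\|_{L^1(-R,R)}=\Gamma(t)\le K(\mu^2+\delta)^{1/2}.
\end{equation}

\medskip
\emph{Step 4: conclusion.} All the functions take values in the bounded set $\Vo$. So $\mu\le K$, and the square of the $L^2$ distance between $\psi(t)$ and $\Phi_tw$ is at most $K$ times their $L^1$ distance. By \eqref{L2} and \eqref{L1},
\[
\|u(t)-\Phi_tw\|_{L^2(-R,R)}^2\le K(\mu^2+\delta)^{1/2}
\]
for almost every $t\in(0,T)$. The left-hand side does not depend on $\delta$. Letting $\delta\to0$ along a sequence proves the proposition. \qed

\appendix
\section{Proof of Lemma \ref{lem:trace}}

The supremum in Definition \ref{def:trace} is monotone in $n$. So, for almost every $t$, we have $u(t,x)\to u_\pm(t)$ as $x\to h(t)\pm$.

(i) Test \eqref{cl} and \eqref{ent} against $\zeta(t)(1-n|x-h(t)|)^+$, where $0\le\zeta\in C_c^\infty(0,\infty)$, and let $n\to\infty$. The terms containing $\zeta'$ tend to zero. By dominated convergence, the remaining terms give the two conditions defining an entropic triple, integrated against $\zeta$.

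(ii) The function
\[
W_n(t,x)=n\int_0^{1/n}W(u(t,x+y))\,dy
\]
is bounded, measurable in $t$ and Lipschitz in $x$. Let $h_n$ solve $\dot h_n=W_n(t,h_n)$ with $h_n(t_0)=x_0$. Along a subsequence, $h_n\to h$ locally uniformly and $\dot h_n\to\dot h$ weakly-$*$ in $L^\infty$. By Fatou's lemma,
\[
\liminf_n\dot h_n\le\dot h\le\limsup_n\dot h_n\qquad\text{almost everywhere.}
\]
Now $\dot h_n(t)$ is an average of $W(u(t,\cdot))$ over an interval which shrinks to $h(t)$. So $\dot h_n\ge\inf W$, and upper semicontinuity gives $\limsup_n\dot h_n\le\max\{W(u_-),W(u_+)\}$. If $u_-=u_+$ is a point of continuity of $W$, then $\dot h_n(t)\to W(u_-)$. \qed

\end{document}
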